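\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\title{High-Energy Limit of Inclusive Heavy-Flavor Production\\
in Polarized Deep-Inelastic Scattering\\
at Next-to-Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the high-energy behavior of the heavy-flavor coefficient functions for the
structure function $g_1$ at next-to-next-to-leading order of QCD, for any ratio of the
photon virtuality $Q^2$ to the squared quark mass $m^2$. The two highest powers of
$\ln(s/m^2)$ do not depend on $Q^2$. The third depends on it through two elementary
functions, which we compute together with their color factors. Combined with the known
limit $Q^2\gg m^2$, this fixes the $\ln^5$, $\ln^4$ and $\ln^3$ terms with their exact
mass dependence in the gluon and light-quark channels. The same two functions give the
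leading $Q^2$ dependence at every higher order. The method reproduces known two-loop
power corrections and the leading small-$x$ terms of the three-loop splitting functions
and of the three-loop massive operator matrix element $\Delta A_{Qg}$.
\end{abstract}

Charm production in deep-inelastic scattering (DIS) begins with photon-gluon fusion and
therefore probes the gluons in the nucleon directly. With longitudinally polarized
beams, the charm contribution $g_1^c$ to the structure function $g_1$ is sensitive to
the gluon helicity distribution $\Delta g$. The Electron-Ion Collider (EIC) will measure
it at momentum fractions $x<0.01$, where $\Delta g$ is poorly known \cite{EIC}. In this
region the partonic energy $\sqrt s$ can be far above the heavy-quark mass $m$, while
$Q^2$ is only a few times $m^2$. One thus needs the high-energy behavior of the partonic
cross sections without an expansion in $m^2/Q^2$.

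Hekhorn and Stratmann computed the next-to-leading order (NLO) corrections to $g_1^c$
with full mass dependence \cite{HSproc,HS}. Their gluon coefficient function is
evaluated numerically, and the light-quark one has since been obtained analytically
\cite{BRS}. At next-to-next-to-leading order (NNLO) there are threshold logarithms
\cite{EM}, and the limit $Q^2\gg m^2$, known at NLO from \cite{Buza,Bier}, has recently
been completed \cite{AQg,asy}. For unpolarized DIS one also knows the high-energy limit
at arbitrary $Q^2/m^2$ \cite{CCH}, and current NNLO approximations rely on it
\cite{KLMV}. That result does not carry over to $g_1$, which is suppressed by one power
of $s$ and contains two logarithms per loop. We know of no polarized counterpart in the
literature.

Here we provide one. We use the infrared evolution equations of Kirschner and Lipatov
\cite{KL}, in the form given for massless $g_1$ by Bartels, Ermolaev and Ryskin (BER)
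\cite{BER}. We add a heavy-quark threshold, continue the equations to $d$ dimensions in
order to reach the $\overline{\rm MS}$ scheme, and treat the loop containing the photon
exactly. Related ideas have appeared before. The conversion factor to
$\overline{\rm MS}$ is modeled on the unpolarized one of Catani and Hautmann \cite{CCH}.
The $d$-dimensional structure of massless small-$x$ double logarithms is used in
\cite{DKMV}, and terms of order $\epsilon$ in the massless non-singlet evolution
equations are considered in \cite{Mina}. That the polarized photon has two independent
impact factors is familiar from the dipole picture \cite{CKTT}. Our result is not the
complete NNLO correction: it determines the three highest of the five powers of the
high-energy logarithm.

With $n_l$ light flavors, the pole mass $m$, and $a=\alpha_s/(4\pi)$, we write
\begin{equation}
g_1^c(x,Q^2)=\frac{e_c^2}{2}\sum_{i=q,g}\int_x^{z_{\max}}\frac{dz}{z}\,
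\Delta f_i\Big(\frac xz,\mu_F^2\Big)H_i(z,\xi),\qquad
H_i=\sum_{n\ge1}a^nH_i^{(n)} .
\label{eq:def}
\end{equation}
Here $\xi=Q^2/m^2$, $z_{\max}=\xi/(4+\xi)$, $\Delta f_g=\Delta g$, and $\Delta f_q$ is
the light-quark singlet distribution. We keep the forward Compton diagrams in which both
photons couple to the same heavy-quark line. Up to NLO these are all the terms
proportional to $e_c^2$. The other diagrams are separately gauge invariant and are not
considered. The scaling functions of \cite{HSproc} are
$c^{(n-1)}_{P,i}=\pi zH_i^{(n)}/[\xi(16\pi^2)^{n-1}]$, so that $n=3$ is NNLO. We set
$\mu_F=\mu_R=m$ until the last paragraph and define
\begin{equation}
s'=s+Q^2=\frac{Q^2}{z},\qquad L=\ln\frac{s'}{m^2},\qquad
\widetilde H(N)=\int\frac{ds'}{s'}\Big(\frac{m^2}{s'}\Big)^N H .
\end{equation}
A pole $k!/N^{k+1}$ of $\widetilde H$ corresponds to a term $L^k$ in $H$. For any
quantity $X$, we denote by $\delta X=X(Q^2)-X(0)$ its $Q^2$-dependent part at fixed $s'$
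and $m$.

The mass dependence is carried by the two functions
\begin{equation}
\phi_Q=\frac{\lambda^2}{2}-2b\lambda-\frac{\lambda}{b}+4,\qquad
\phi_g=\frac{\lambda^2}{2}-b\lambda+2,\qquad
b=\sqrt{1+\frac4\xi},\quad \lambda=\ln\frac{b+1}{b-1}.
\label{eq:phi}
\end{equation}
Both vanish at $\xi=0$. For $L\to\infty$ at fixed $\xi$ we find at NLO
\begin{equation}
\delta H_g^{(2)}=8T_F(2C_A+C_F)\,\phi_Q\,L+\mathcal O(1),\qquad
\delta H_q^{(2)}=16C_FT_F\,\phi_Q\,L+\mathcal O(1),
\label{eq:nlo}
\end{equation}
and at NNLO
\begin{equation}
H_i^{(3)}=h_{i,5}L^5+h_{i,4}L^4
+\Big[h_{i,3}+\frac83T_F\big(A_i\phi_Q+B_i\phi_g\big)\Big]L^3+\mathcal O(L^2).
\label{eq:nnlo}
\end{equation}
The $h_{i,k}$ do not depend on $\xi$, and
\begin{align}
A_g&=15C_A^2+6C_AC_F-2C_F^2-8C_FT_F(n_l+1), & A_q&=2C_F(3C_A+4C_F),\nonumber\\
B_g&=4C_A^2-2C_FT_F(n_l+2), & B_q&=C_F(2C_A+C_F),
\label{eq:AB}
\end{align}
\begin{align}
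h_{g,5}&=-\tfrac{2}{15}T_F\big[51C_A^2+18C_AC_F-3C_F^2-2C_FT_F(11n_l+12)\big],\nonumber\\
h_{q,5}&=-\tfrac25C_FT_F(8C_A+7C_F).
\label{eq:h5}
\end{align}

The constants $h_{i,4}$ and $h_{i,3}$ need no new calculation, because they are
contained in the published functions $H_i^{(3),\rm as}$ for $Q^2\gg m^2$ \cite{asy}.
The power corrections to the high-energy expansion are of relative order
$(Q^2+m^2)/s'=z(1+1/\xi)$, up to logarithms. As in the unpolarized case \cite{KLMV}, one
can therefore take $\xi\to\infty$ in (\ref{eq:nnlo}) coefficient by coefficient. With
$\ell=\ln\xi$, this replaces the functions (\ref{eq:phi}) by
$\phi_Q^{\rm as}=\ell^2/2-3\ell+4$ and $\phi_g^{\rm as}=\ell^2/2-\ell+2$. Subtracting
the two expansions gives our main result, valid for $z\to0$ at any fixed $\xi$:
\begin{equation}
\boxed{\,H_i^{(3)}=H_i^{(3),\rm as}
+\frac83T_F\Big[A_i\big(\phi_Q-\phi_Q^{\rm as}\big)
+B_i\big(\phi_g-\phi_g^{\rm as}\big)\Big]\ln^3\frac1z+\mathcal O(\ln^2z)\,}
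\label{eq:main}
\end{equation}

To derive these results, we require all transverse momenta to exceed a cutoff $\kappa$
and set $\rho=\ln(\kappa^2/m^2)$. We use the following factorization, on which the
infrared evolution equations rest \cite{KL,BER}. To double-logarithmic accuracy only the
softest exchange feels the cutoff. This exchange is either a $t$-channel pair of
partons, which splits the diagram into two on-shell amplitudes, or a gluon attached to
the external legs. Its transverse momentum acts as the cutoff for the rest of the
diagram.

We work in $d=4+2\epsilon$ dimensions and count $\epsilon\sim N\sim\sqrt a$. The running
of the coupling, the $\epsilon$ dependence of angular integrals, and the
$\mathcal O(\epsilon)$ terms in numerators are then subleading. The last of these
include the dependence on the $\gamma_5$ prescription. What remains of $\epsilon$ is a
factor $(k^2/m^2)^\epsilon$ in each integration over a transverse momentum $k$.

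Consider first the forward helicity-difference amplitudes of two partons with squared
energy $\hat s$. Write them as $\int dN\,(\hat s/\kappa^2)^N M(N,\rho)/(2\pi i)$, with
the signature factor understood. Here $M$ is the matrix $F_0/(8\pi^2)$ of BER for
color-singlet exchange, and $M_8$ is its octet partner. The derivative
$-\partial/\partial\rho$ of an amplitude acts on $M$ as $N-\partial_\rho$. Every term in
the BER equations except the Born term has one transverse integration frozen at
$k=\kappa$, and so acquires a factor $e^{\epsilon\rho}$. For $\gamma=e^{\epsilon\rho}M$
and $\gamma_8=e^{\epsilon\rho}M_8$ this gives
\begin{align}
(N+\epsilon-\partial_\rho)\,\gamma&=ae^{\epsilon\rho}
\Big[P-\frac8N\gamma_8\,\mathcal C\Big]+\gamma^2,\nonumber\\
(N+\epsilon-\partial_\rho)\,\gamma_8&=ae^{\epsilon\rho}
\big[P_8+2C_A\,\partial_N\gamma_8\big]+\gamma_8^2 .
\label{eq:iree}
\end{align}
We use the basis $(q,g)$, with the second index referring to the target. With
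$t_f=T_Fn_f$,
\begin{equation}
P=\begin{pmatrix}2C_F&-4t_f\\4C_F&8C_A\end{pmatrix},\qquad
P_8=\begin{pmatrix}2C_F-C_A&-2t_f\\2C_A&4C_A\end{pmatrix},\qquad
\mathcal C=\begin{pmatrix}C_F&0\\0&C_A\end{pmatrix}.
\end{equation}
For $\epsilon=0$ and no dependence on $\rho$, these are Eqs.~(3.8) and (3.9) of
\cite{BER}, transposed.

For $n_f$ massless flavors, dimensional analysis requires the coefficient $\gamma^{(n)}$
of $a^n$ to be proportional to $e^{n\epsilon\rho}$. Iterating (\ref{eq:iree}), we obtain
\begin{equation}
\gamma^{(1)}=\frac{P\,e^{\epsilon\rho}}{N},\qquad
\gamma^{(2)}=\frac{W_2\,e^{2\epsilon\rho}}{N^2(N-\epsilon)},\qquad
\gamma^{(3)}=\frac{W_3\,e^{3\epsilon\rho}}{N^3(N-\epsilon)(N-2\epsilon)},
\label{eq:gam}
\end{equation}
where
\begin{align}
W_2&=P^2-8P_8\,\mathcal C=
\begin{pmatrix}8C_AC_F-12C_F^2-16C_Ft_f&-8t_f(2C_A+C_F)\\
8C_F(2C_A+C_F)&32C_A^2-16C_Ft_f\end{pmatrix},\nonumber\\
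W_3&=PW_2+W_2P-8\big(P_8^2-2C_AP_8\big)\mathcal C .
\label{eq:W}
\end{align}
We need the entries in which the upper parton is the heavy quark or antiquark. For a
matrix $X$ these are $X_{Qg}=X_{qg}/n_f$ and $X_{Qq}$, the $n_f$-dependent part of
$X_{qq}$ divided by $n_f$. Matrix multiplication gives
\begin{equation}
\begin{array}{c|c|c}
X& -X_{Qg}/T_F & -X_{Qq}/(C_FT_F)\\ \hline
P&4&0\\
P^2&8(4C_A+C_F)&16\\
W_2&8(2C_A+C_F)&16\\
P^3&16(16C_A^2+4C_AC_F+C_F^2-4C_Ft_f)&64(2C_A+C_F)\\
PW_2&16(8C_A^2+2C_AC_F+C_F^2-4C_Ft_f)&64(C_A+C_F)\\
W_2P&16(8C_A^2+6C_AC_F-3C_F^2-4C_Ft_f)&64(C_A+C_F)\\
W_3&16(15C_A^2+6C_AC_F-2C_F^2-8C_Ft_f)&32(3C_A+4C_F)
\end{array}
\label{eq:tab}
\end{equation}

The mass enters as follows. A $t$-channel heavy quark has the propagator $1/(k^2+m^2)$,
so it yields logarithms only for $k\gg m$, where the mass can be dropped. For
$\rho\ge0$ the solution is therefore (\ref{eq:gam}) with $n_f=n_l+1$. For $\rho<0$ the
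softest pair must be light. The light-parton entries of $\gamma$ and $\gamma_8$ then
obey (\ref{eq:iree}) with $n_f=n_l$, starting from their values at $\rho=0$. These
starting values still contain heavy quarks with $k>m$. By (\ref{eq:W}), at order $a^2$
this affects only the $gg$ entry of $\gamma$. Adding the homogeneous solution of
(\ref{eq:iree}) that ensures continuity, we have for $\rho<0$
\begin{equation}
\gamma^{(2)}=\frac{W_2\,e^{2\epsilon\rho}+K\,e^{(N+\epsilon)\rho}}{N^2(N-\epsilon)},
\qquad K={\rm diag}\,(0,\,-16C_FT_F),
\label{eq:K}
\end{equation}
with $W_2$ evaluated for $n_l$ flavors.

Now let $\mathcal T_i(N,\rho)$ be the unfactorized photon-parton cross sections with
cutoff, normalized like $\widetilde H_i$ and arranged in a row vector. The photon has no
color, so the softest exchange cannot be a gluon attached to the external legs. For
$\rho<0$ this leaves $-\partial_\rho\mathcal T=\mathcal T\gamma$. Define $G$ by
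$\partial_\rho G=\gamma G$ and $G(-\infty)=1$, with ${\rm Re}\,N>\epsilon>0$. The product
$\mathcal TG$ is independent of $\rho$, so the cross section without cutoff is
$\mathcal T(0)G(0)$. Mass factorization writes the same cross section as
$\widetilde HZ$, where $Z-1$ consists of pure poles in $\epsilon$. Hence
\begin{equation}
G(0)=RZ,\qquad \widetilde H=\mathcal T(0)\,R ,
\label{eq:fact}
\end{equation}
where $R$ is finite as $\epsilon\to0$ and does not depend on $Q^2$. Integrating
(\ref{eq:gam}) and (\ref{eq:K}), with $n_l$ flavors in $P$ and $W_2$, we find
\begin{equation}
G(0)=1+\frac{aP}{\epsilon N}+a^2\left[\frac{P^2}{2\epsilon^2N^2}
+\frac{W_2}{2\epsilon N^2(N-\epsilon)}+\frac{K}{N^2(N^2-\epsilon^2)}\right]+\dots
\label{eq:G}
\end{equation}
The term of order $a$ is a pure pole. After removing the poles and setting $\epsilon=0$,
\begin{equation}
R=1+\frac{a^2}{N^4}\Big(\frac12W_2+K\Big)+\mathcal O(a^3),
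\qquad\text{so that}\qquad R^{(2)}_{gi}=\frac{4B_i}{N^4},
\label{eq:R}
\end{equation}
with $B_i$ as in (\ref{eq:AB}).

It remains to find $\mathcal T(0)$. It is finite, so from here on $\gamma$ is taken at
$\rho=\epsilon=0$ with $n_f=n_l+1$. For a real photon and $\kappa\ge m$, the cross
section depends only on $s'/\kappa^2$. Allow the target to be a heavy quark as well, and
let $e_Q$ be the unit vector that represents its Born term. The evolution equation
becomes $N(\mathcal T-e_Q)=\mathcal T\gamma$, as in \cite{BER}. For light targets its
solution is
\begin{equation}
\mathcal T_i(0)\big|_{Q^2=0}=\sum_{k\ge1}\frac{(\gamma^k)_{Qi}}{N^k}.
\label{eq:T0}
\end{equation}

For the $Q^2$-dependent part, let $y$ and $k$ be the light-cone momentum fraction and
the transverse momentum of a quark at the photon vertex, and put $w=y(1-y)$. At leading
power in $s'$, the virtuality enters through the denominator $k^2+m^2+wQ^2$. Relative to
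the real-photon integrand, the subtraction $\delta$ thus brings a factor of order
$wQ^2/(k^2+m^2)$. This removes both the logarithm from $k\gg m$ and the one from
$w\ll1$, and confines the photon loop to $k\sim m$ and $y\sim1$. Each of the other $n-1$
loops supplies at most two logarithms, and taking the imaginary part removes one.
Therefore, for $n\ge2$,
\begin{equation}
\delta\mathcal T^{(n)}(0)=\mathcal O(N^{-(2n-2)}),\qquad
\delta H^{(n)}=\mathcal O(L^{2n-3}),
\label{eq:count}
\end{equation}
where the second relation follows from (\ref{eq:fact}). This is why $h_{i,5}$ and
$h_{i,4}$ do not depend on $\xi$.

The power in (\ref{eq:count}) is reached only if all the other loops are
double-logarithmic. With the cutoff at $m$, their transverse momenta must then be much
larger than $m$. Any further parton with transverse momentum of order $m$ costs at least
one logarithm. The heavy pair attached to the photon is consequently the softest pair,
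and it factorizes. Its contribution is the helicity density of quarks in the photon
times the quark-parton cross section at squared energy $ys'$:
\begin{equation}
-N\gamma_{Qi}\int_0^1\frac{dy}{y}\,y^N\!\int dk^2\Big(\frac{m^2}{k^2}\Big)^N f(y,k^2),
\qquad f=\frac{(2y-1)k^2+m^2}{[k^2+m^2(1+\xi w)]^2}.
\label{eq:cell}
\end{equation}
The numerator of $f$ comes from the light-cone wave function of a photon of positive
helicity \cite{BKS}. The quark-antiquark helicities $(+-)$, $(-+)$ and $(++)$ have
weights $y^2k^2$, $(1-y)^2k^2$ and $m^2$. The sign and normalization in (\ref{eq:cell})
are fixed by the region $y\ll1$, $k\gg m$. There $f\to-1/k^2$, and (\ref{eq:cell})
reduces to the term $\gamma_{Qi}/N$ of (\ref{eq:T0}), as it must.

For $\delta f$ both integrals in (\ref{eq:cell}) converge at $N=0$. We use
\begin{equation}
\int_0^1\!\frac{dy}{1+\xi w}=\frac{2\lambda}{\xi b},\qquad
\int_0^1\!dy\,\ln(1+\xi w)=b\lambda-2,\qquad
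\int_0^1\!\frac{dy}{y}\ln(1+\xi w)=\frac{\lambda^2}{2}.
\end{equation}
The last integral follows from the first by differentiating in $\xi$, since
$d\lambda/d\xi=1/(\xi b)$. Then
\begin{equation}
\int_0^1\frac{dy}{y}\int_0^\infty dk^2\,\delta f
=\int_0^1\frac{dy}{y}\Big[(1-2y)\ln(1+\xi w)-\frac{\xi w}{1+\xi w}\Big]=\phi_Q .
\end{equation}

At order $a$ there is no harder loop, so (\ref{eq:cell}) does not apply and we use the
exact Born cross section. With $s_y=m^2(1+\xi w)/w$, Eq.~(13) of \cite{HS} gives
\begin{align}
H_g^{(1)}&=4T_F\int_0^1dy\,\frac{1-2w}{2w}\Big(\frac{2s_y}{s'}-1\Big)\theta(s'-s_y),
\nonumber\\
\widetilde H_g^{(1)}&=4T_F\frac{N-1}{N(N+1)}\int_0^1dy\,\frac{1-2w}{2w}
\Big(\frac{w}{1+\xi w}\Big)^N .
\end{align}
Its $Q^2$-dependent part is regular at $N=0$:
\begin{equation}
\delta\widetilde H_g^{(1)}(0)=4T_F\int_0^1dy\,\frac{1-2w}{2w}\ln(1+\xi w)=4T_F\,\phi_g .
\end{equation}

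Inserting these results into (\ref{eq:fact}), we obtain the most singular terms at every
order:
\begin{align}
\widetilde H_i\big|_{Q^2=0}&=\sum_{j=q,g}\ \sum_{k\ge1}\frac{(\gamma^k)_{Qj}}{N^k}\,R_{ji},
\label{eq:all1}\\
\delta\widetilde H_i&=4T_F\,a\,\phi_g\,R_{gi}
-\phi_Q\sum_{j=q,g}(N\gamma-aP)_{Qj}\,R_{ji}.
\label{eq:all2}
\end{align}
At order $a^2$, Eq.~(\ref{eq:all2}) equals $-\phi_QW_{2,Qi}/N^2$, which is
(\ref{eq:nlo}). At order $a^3$ the two equations give
\begin{align}
N^6\,\widetilde H_i^{(3)}\big|_{Q^2=0}&=(P^3+PW_2+W_2P+W_3)_{Qi}-16T_FB_i,\nonumber\\
N^4\,\delta\widetilde H_i^{(3)}&=-W_{3,Qi}\,\phi_Q+16T_FB_i\,\phi_g .
\end{align}
We insert (\ref{eq:tab}) with $n_f=n_l+1$, noting that $W_{3,Qi}=-16T_FA_i$, and divide
by $5!$ and $3!$, respectively. This yields (\ref{eq:nnlo})--(\ref{eq:h5}) and completes
the derivation.

The ingredients can be compared with three independent sets of fixed-order results. The
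first tests the mass dependence. For large $\xi$,
$\phi_Q-\phi_Q^{\rm as}=-6/\xi+(7-5\ell)/\xi^2+\dots$, so (\ref{eq:nlo}) predicts
\begin{equation}
H_q^{(2)}-H_q^{(2),\rm as}=C_FT_F\Big[\frac{96}{\xi}+\frac{80\,\ell-112}{\xi^2}
+\dots\Big]\ln z+\mathcal O(1),
\end{equation}
with no power corrections multiplying $\ln^2z$ or $\ln^3z$. This is precisely the limit
$z\to0$ of the power corrections in Eq.~(74) of \cite{BRS}.

The second comparison tests $W_3$ and the massless part of $R$. For massless quarks $G$
depends on $\rho$ only through $ae^{\epsilon\rho}$, so
$\epsilon a\partial_aG=\gamma G$. The $\overline{\rm MS}$ splitting functions obey
$\epsilon a\partial_aZ=\Delta P\,Z$, and hence $\Delta P=R^{-1}\gamma R$ at
$\epsilon=0$. Their three-loop term is
\begin{equation}
\Delta P^{(2)}=\frac{1}{N^5}\Big(W_3+\frac12[P,W_2]\Big).
\label{eq:P2}
\end{equation}
For three colors the resulting coefficients of $\ln^4x$ are
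\begin{equation}
{\rm ps}:\ -\tfrac{344}{27}n_f,\qquad
qg:\ -\tfrac{151}{3}n_f+\tfrac{16}{9}n_f^2,\qquad
gq:\ \tfrac{11512}{81}-\tfrac{128}{27}n_f,\qquad
gg:\ 504-\tfrac{766}{27}n_f,
\end{equation}
where ps is the pure-singlet part of the $qq$ entry. All four agree with \cite{MVV}. The
commutator accounts for the known mismatch between the off-diagonal entries and the BER
prediction, which was attributed to the factorization scheme in \cite{MVV,BKLi}.

Read backwards, (\ref{eq:P2}) fixes $W_3$ from the three-loop calculation, without the
octet equation. This matters because the completeness of the BER equations has been
questioned \cite{BK,Mina}; in the singlet sector a discrepancy with the dipole approach
appears at four loops. Our NNLO results are unaffected. Beyond NNLO,
Eqs.~(\ref{eq:all1}) and (\ref{eq:all2}) hold in terms of the cutoff amplitudes, but
evaluating them with (\ref{eq:iree}) assumes that those equations remain complete.

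The third comparison tests the heavy-quark threshold. Let $G_f$ be the matrix $G(0)$ for
$n_l+1$ massless flavors. For $Q^2\gg m^2$ the massive and massless cross sections share
the factor $\mathcal T(0)$. The unrenormalized massive operator matrix elements are
therefore $G_f^{-1}G(0)$, where $G(0)$ has a vanishing heavy-quark row. At two loops
their $\epsilon^0$ terms are $-W_{2,Qi}/(2N^4)$ and $K_{gg}/(2N^4)$. This gives
$\Delta a_{Qq}^{(2)}\simeq-\frac43C_FT_F\ln^3x$ and
$\Delta a_{gg,Q}^{(2)}\simeq+\frac43C_FT_F\ln^3x$, in agreement with \cite{BRS,Bier}.
Without the term $K$ in (\ref{eq:K}), the second sign would be reversed. At three loops
we use
$3\epsilon\,G_f^{(3)}=\gamma^{(1)}G_f^{(2)}+\gamma^{(2)}G_f^{(1)}+\gamma^{(3)}$ and
obtain
\begin{equation}
N^6\Delta a_{Qg}^{(3)}=\Big(\tfrac13PW_2+\tfrac16W_2P-W_3\Big)_{Qg}
-\frac12\sum_{j=q,g}\big(W_{2,Qj}P_{jg}+P_{Qj}W_{2,jg}\big),
\end{equation}
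with $n_l+1$ flavors in the first term and $n_l$ in the sum. In $x$ space this is
\begin{align}
\Delta a_{Qg}^{(3)}&\simeq-T_F\Big[\tfrac{38}{15}C_A^2+\tfrac{38}{45}C_AC_F
-\tfrac{11}{45}C_F^2-\tfrac{4}{15}C_FT_F(5n_l+3)\Big]\ln^5x\nonumber\\
&=\Big(-\tfrac{1021}{81}+\tfrac49n_l\Big)\ln^5x .
\end{align}
Equation~(4.6) of \cite{AQg} gives this coefficient numerically as
$-12.60493827+0.4444444444\,n_l$, in agreement to all digits shown. There is as yet no
three-loop calculation at finite $\xi$ with which (\ref{eq:main}) itself could be
compared.

The new terms are sizable at EIC kinematics. For $Q^2=10\,{\rm GeV}^2$ and
$m=1.5\,{\rm GeV}$, the values chosen in \cite{HSproc}, one has $\phi_Q\approx-0.71$ and
$\phi_g\approx1.16$. The asymptotic forms give $+0.64$ and $1.62$, so even the sign of
$\phi_Q$ is wrong there. For $n_l=3$,
\begin{equation}
A_g=\tfrac{1207}{9},\qquad B_g=\tfrac{88}{3},\qquad
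A_q=\tfrac{344}{9},\qquad B_q=\tfrac{88}{9},
\end{equation}
and the term missing from $H_i^{(3),\rm as}$ is about $-260\ln^3(1/z)$ for gluons and
$-75\ln^3(1/z)$ for quarks. Leading small-$x$ logarithms alone are known to be poor
numerical approximations \cite{AQg}, and the $\ln^2z$ and lower terms of
$H^{(3)}-H^{(3),\rm as}$ remain unknown. Equation~(\ref{eq:main}) is best used as an
exact constraint on approximations of the kind built in \cite{KLMV}, and as a test of a
future complete calculation.

Finally, we restore the dependence on the factorization and renormalization scales. In
Mellin space, $H-H^{\rm as}$ is regular at $N=0$ at lowest order and has at most a
double pole at NLO. A change of scales multiplies these terms by coefficients of the
beta function and by the one- and two-loop splitting functions, which behave as $1/N$
and $1/N^3$. At NNLO this produces at most a triple pole, that is, a term $\ln^2z$.
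Equation~(\ref{eq:main}) therefore holds unchanged for any $z$-independent $\mu_F$ and
$\mu_R$, including the choice $\mu_F^2=\mu_R^2=4m^2+Q^2$ of \cite{HSproc}, provided
$H^{(3)}$ and $H^{(3),\rm as}$ refer to the same scales and scheme.

\end{document}
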